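\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\sT}{{\mathcal T}}

\begin{document}
\title{The Computability of the Free Genus of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The free genus of a knot is the least genus of a Seifert surface whose
exterior is a handlebody. We give an algorithm that computes it for every
knot that is not a satellite of winding number zero, and in particular for
every hyperbolic knot. The algorithm rests on a formula, valid for all
knots, that expresses the free genus through incompressible Seifert
surfaces and the Heegaard genera of their exteriors. For the remaining
satellites we reduce the problem to computing Heegaard genus. The proofs
use normal surfaces and two theorems of T.~Li.
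\end{abstract}

\section{Introduction}
A {\em Seifert surface} for a knot $K\subset S^3$ is a compact connected
orientable surface $F$ with boundary $K$. Its {\em exterior} $Y_F$ is the
complement of an open regular neighborhood of $F$. The surface is
{\em free} if $Y_F$ is a handlebody, or equivalently if $\pi_1(Y_F)$ is a
free group. The {\em free genus} $g_f(K)$ is the least genus of a free
Seifert surface. We study the following problem.

\begin{tabbing}
{\em Problem:} FREE GENUS PROBLEM\\
{\em Instance:} A diagram of a knot $K$ and a natural number $k$.\\
{\em Question:} Is $g_f(K)\le k$?
\end{tabbing}

A positive answer can be confirmed by searching for a surface. The
difficulty is to confirm a negative one. For the ordinary genus this is
done with normal surfaces, using the incompressibility of a surface of
least genus. A free surface of least genus may be compressible, and
compressing it may destroy freeness.

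A nontrivial knot is a {\em satellite of winding number zero} if its
exterior $E$ contains an incompressible torus $T$ for which
$H_1(T)\to H_1(E)$ is the zero map. Our main result concerns all other
knots.

\begin{theorem}\label{main}
There is an algorithm that computes $g_f(K)$ from a diagram of any knot $K$
that is not a satellite of winding number zero.
\end{theorem}

The theorem applies to hyperbolic knots and torus knots, and to the knots
obtained from them by repeated cabling and connected sum.

To prove it we find a quantity that agrees with the genus on free surfaces
and does not increase under compression. Write $g(F)$ for the genus of $F$
and $h(Y)$ for the Heegaard genus of a 3-manifold $Y$.

\begin{theorem}\label{formula}
For every knot $K$,
$$
g_f(K)=\min\{\,h(Y_F)-g(F): F\mbox{ is an incompressible Seifert surface
for }K\,\}.
$$
\end{theorem}

We do not settle the {\sc free genus problem} for satellites of winding
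number zero, such as Whitehead doubles. The next result identifies what is
missing.

\begin{theorem}\label{oracle}
The free genus of an arbitrary knot can be computed using an oracle for the
Heegaard genus of compact submanifolds of $S^3$ with connected boundary.
\end{theorem}

Section~\ref{sec-formula} proves Theorem~\ref{formula}.
Sections~\ref{sec-normal} and \ref{sec-list} reduce its minimum to a finite
computable list of surfaces. Section~\ref{sec-heegaard} computes the
Heegaard genera, and Section~\ref{sec-algorithm} assembles the algorithm.

\section{Historical Background}
Seifert's construction \cite{Seifert} produces a free surface from any knot
diagram. Lyon \cite{Lyon} found knots for which no incompressible Seifert
surface is free. Moriah \cite{Moriah} showed that doubled knots, which have
genus one, can have arbitrarily large free genus, and Livingston
\cite{Livingston} studied these knots further. Estimating free genus
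through Heegaard genus and tunnel number goes back to that work.
Theorem~\ref{formula} gives an exact relation of this kind. Ozawa
\cite{Ozawa} proved that free genus is additive under connected sum.

The ordinary genus is computable by the work of Haken \cite{Haken} and
Schubert \cite{Schubert}. Jaco and Oertel \cite{JO} showed how
incompressibility passes to the summands of a normal surface. Hass,
Lagarias and Pippenger \cite{HLP} bounded the size of the fundamental
surfaces from which all normal surfaces are built. We use both results in
Section~\ref{sec-normal}.

Algorithms for Heegaard genus begin with Johannson's work on Haken
manifolds \cite{Johannson}. Lackenby \cite{Lackenby} gave an algorithm for
simple manifolds with boundary, and Li \cite{Li11} gave one for closed
atoroidal manifolds. The exterior of a Seifert surface may contain
essential disks and annuli, so we derive the version we need from Li's
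algorithm. We claim no novelty for the statement of that version,
Lemma~\ref{heegaard}. We know of no earlier algorithm for the free genus of
hyperbolic knots.

\section{Knots, Surfaces and Heegaard Splittings}
We work in the piecewise-linear category. The exterior of $K$ is denoted by
$E$. We regard a Seifert surface $F$ also as a properly embedded surface in
$E$, so that $Y_F$ is homeomorphic to $E$ cut along $F$. A properly
embedded orientable surface is {\em essential} if every component is
incompressible, boundary-incompressible, not boundary-parallel and not a
sphere.

A {\em region} is a compact connected 3-dimensional submanifold of $S^3$
with connected nonempty boundary. Thus $Y_F$ is a region. Regions are
irreducible by Alexander's theorem. Cutting a region along a properly
embedded disk gives one or two regions. Indeed, every closed surface in
$S^3$ separates, so the disk separates the region whenever its boundary
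separates the boundary.

Let $Y$ be a compact orientable 3-manifold with connected nonempty
boundary. A {\em tunnel system} is a set of disjoint properly embedded arcs
whose exterior in $Y$ is a handlebody. Let $t(Y)$ be the least number of
arcs in such a system. Then
\begin{equation}\label{tunnels}
h(Y)=g(\partial Y)+t(Y).
\end{equation}
This is the least genus of a splitting $Y=V\cup W$ in which $V$ is a
handlebody and $W$ is obtained from a collar of $\partial Y$ by attaching
1-handles. For a ball, $h=0$.

\begin{lemma}\label{additive}
If a region $Y$ is formed by joining regions $Y_1$ and $Y_2$ with a
1-handle, then $h(Y)=h(Y_1)+h(Y_2)$. If it is formed by attaching both ends
of a 1-handle to a region $Y_1$, then $h(Y)=h(Y_1)+1$.
\end{lemma}
\paragraph{Proof.}
This is the additivity of Heegaard genus under boundary connected sum. It
follows from the version of Haken's lemma for disks due to Casson and
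Gordon \cite{CG}. \qed

\medskip
We use the following standard procedures; see \cite{JT,Matveev}. One can
recognize the unknot and handlebodies, test an orientable surface for
incompressibility, and find a compressing disk for the boundary of an
irreducible manifold if there is one. One can also construct the JSJ
decomposition of a knot exterior, with Seifert fibrations of its Seifert
pieces.

\section{A Formula for the Free Genus}\label{sec-formula}
The boundary of $Y_F$ has genus $2g(F)$. By (\ref{tunnels}), the quantity
in Theorem~\ref{formula} is
\begin{equation}\label{defe}
e(F):=h(Y_F)-g(F)=g(F)+t(Y_F).
\end{equation}
Thus $e(F)\ge g(F)$, with equality exactly when $F$ is free.

\begin{lemma}\label{tube}
For every Seifert surface $F$ there is a free Seifert surface of genus
$e(F)$ with the same boundary.
\end{lemma}
\paragraph{Proof.}
Choose a tunnel system of $t(Y_F)$ arcs, and let $V$ be its exterior in
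$Y_F$. Since $\partial Y_F$ is connected, an isotopy of $Y_F$ moves all the
endpoints to the positive side of $F$. Attach a tube to $F$ along each arc.
The resulting surface $F'$ is orientable, because both ends of each tube
lie on the same side of $F$. Its genus is $g(F)+t(Y_F)$.

The exterior of $F'$ consists of $V$ and the insides of the tubes. Each
inside is a 1-handle attached to $V$ on the negative side of $F$. Hence
$Y_{F'}$ is a handlebody. \qed

\begin{lemma}\label{compress}
Let $F$ be a compressible Seifert surface for a nontrivial knot. Compress
$F$ along a disk, and let $F'$ be the resulting component with boundary.
Then $g(F')<g(F)$ and $e(F')\le e(F)$.
\end{lemma}
\paragraph{Proof.}
Call the disk $D$. Let $a$ be the arc dual to the compression, so that $F$
is recovered from the compressed surface by attaching a tube along $a$. The
manifold $Y_F$ cut along $D$ is the exterior of $F\cup D$. It is also the
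exterior of the union of $a$ and the compressed surface. Since the knot is
nontrivial, $g(F')\ge1$.

Suppose first that $\partial D$ does not separate $F$. Then
$g(F')=g(F)-1$. Cutting $Y_F$ along $D$ gives the exterior $Y_0$ of
$F'\cup a$, and $h(Y_0)=h(Y_F)-1$ by Lemma~\ref{additive}. The region
$Y_{F'}$ is obtained from $Y_0$ by attaching a neighborhood of $a$ as a
2-handle. Every Heegaard surface of $Y_0$ remains a Heegaard surface after
this attachment. Thus $h(Y_{F'})\le h(Y_F)-1$, which gives
$e(F')\le e(F)$.

Now suppose that $\partial D$ separates $F$. The compression produces $F'$
and a closed surface $C$ of genus $c\ge1$, and $g(F')=g(F)-c$. Let $B$ be
the region bounded by $C$ that misses $F'$. The arc $a$ joins $F'$ to $C$
outside $B$. Cutting $Y_F$ along $D$ therefore gives a copy of $B$ and the
exterior $Y_0$ of $F'\cup a\cup B$. By Lemma~\ref{additive},
\begin{equation}\label{sum}
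h(Y_F)=h(Y_0)+h(B).
\end{equation}

Take a splitting $Y_0=V\cup W$ of genus $h(Y_0)$. Adding a neighborhood of
$a$ to $W$ gives a compression body with negative boundary
$\partial Y_{F'}\sqcup C$. Adding $B$ as well, we see that the closure of
$Y_{F'}-V$ is obtained by attaching 1-handles to the disjoint union of a
collar of $\partial Y_{F'}$ and a copy $B'$ of $B$. Here $B'$ is $B$
enlarged by a collar of $C$.

Choose a tunnel system of $h(B)-c$ arcs for $B'$, with endpoints away from
the feet of those 1-handles. The endpoints then lie on $\partial V$.
Adding neighborhoods of these arcs to $V$ gives a handlebody $V'$ of genus
$h(Y_0)+h(B)-c$. What remains of $B'$ is a handlebody. So the closure of
$Y_{F'}-V'$ is connected and is built from a collar of $\partial Y_{F'}$, a
handlebody, and 1-handles. It is therefore a compression body. By
(\ref{sum}),
$$
h(Y_{F'})\le h(Y_0)+h(B)-c=h(Y_F)-c ,
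$$
and again $e(F')\le e(F)$. \qed

\paragraph{Proof of Theorem~\ref{formula}.}
For the unknot, a spanning disk shows that both sides are zero. Let $K$ be
nontrivial. Lemma~\ref{tube} gives $g_f(K)\le e(F)$ for every Seifert
surface $F$. Conversely, start with a free surface $F_0$ of least genus, so
that $e(F_0)=g_f(K)$. Apply Lemma~\ref{compress} as long as the surface is
compressible. The genus falls at each step, so we arrive at an
incompressible surface $F$ with $e(F)\le g_f(K)$. \qed

\section{Normal Surfaces}\label{sec-normal}
Let $P$ be a compact 3-manifold triangulated with $t$ tetrahedra. A
{\em normal surface} meets each tetrahedron in triangles and
quadrilaterals. It is determined by $7t$ nonnegative integer coordinates,
which count the disks of each type. A normal surface is {\em fundamental}
if its vector is not the sum of the vectors of two nonempty normal
surfaces. Every normal surface is a sum of fundamental ones, and Euler
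characteristic is additive under such sums.

\begin{theorem}[{\cite[Lemma 6.1]{HLP}}]\label{fundamental}
Every coordinate of a fundamental surface is at most $t\,2^{7t+2}$.
\end{theorem}

Call $P$ a {\em hyperbolic piece} if it is orientable, its boundary is a
nonempty union of tori, and its interior has a complete hyperbolic metric
of finite volume.

\begin{theorem}\label{summands}
Every essential surface in a triangulated hyperbolic piece is isotopic to a
normal surface that is a sum of fundamental surfaces of negative Euler
characteristic.
\end{theorem}
\paragraph{Proof.}
For a connected surface this is the theorem of Jaco and Oertel \cite{JO} on
the summands of a surface of least weight, in the form for surfaces with
boundary given in \cite[Sections 4.1 and 6.3]{Matveev}. It excludes
spheres, disks and projective planes as summands. It also excludes summands
of Euler characteristic zero when there are no essential annuli or tori.
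For a disconnected surface, the components have disjoint representatives of
least weight \cite{JR}, and we apply the connected case to each. \qed

\begin{lemma}\label{hyplist}
Given a hyperbolic piece $P$ and an integer $b\ge1$, one can construct a
finite list that contains, up to isotopy, every essential surface
$S\subset P$ with $\chi(S)\ge-b$.
\end{lemma}
\paragraph{Proof.}
The sum in Theorem~\ref{summands} has at most $b$ terms. By
Theorem~\ref{fundamental}, it suffices to list the normal surfaces whose
coordinates are at most $b\,t\,2^{7t+2}$. \qed

\section{Listing Seifert Surfaces}\label{sec-list}
A satellite knot may have infinitely many isotopy classes of incompressible
Seifert surfaces of one genus. However, $e(F)$ is unchanged by
homeomorphisms of $E$, so the following statement is enough. Its proof
follows the classical method of cutting along the JSJ tori; compare
\cite{Matveev}.

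\begin{lemma}\label{list}
Given a nontrivial knot $K$ and an integer $G\ge1$, one can construct a
finite list of Seifert surfaces such that every incompressible Seifert
surface of genus at most $G$ is carried to a member of the list by a
homeomorphism of $E$.
\end{lemma}
\paragraph{Proof.}
Construct the family $\sT$ of JSJ tori of $E$. We recall the structure of
this decomposition \cite{JS,Budney}. Every torus separates, so the pieces
form a tree, which we root at the piece containing $\partial E$. Each piece
is hyperbolic or Seifert fibered. A Seifert piece has a planar base
orbifold of negative Euler characteristic. The fibers of adjacent Seifert
pieces have different slopes on their common torus.

An essential surface in a Seifert piece is isotopic to a {\em vertical}
surface, which is a union of fibers, or to a {\em horizontal} surface,
which is transverse to all fibers \cite{Jaco}. Horizontal surfaces in our
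pieces have negative Euler characteristic.

Put $b=2G-1$, and let $F$ be an incompressible Seifert surface with
$\chi(F)\ge-b$. Isotope $F$ to meet $\sT$ in as few curves as possible.
These curves are essential in both $F$ and $\sT$. For each piece $P$, the
surface $F\cap P$ is incompressible and has no disk or boundary-parallel
annulus components. Since $\partial P$ consists of tori, $F\cap P$ is
essential or empty. All its components have nonpositive Euler
characteristic. As this holds in every piece, $\chi(F\cap P)\ge-b$.

\medskip\noindent{\em (1) The number of curves.}
Let $T\in\sT$. Essential annuli occur only in Seifert pieces, where they
are vertical. Since fiber slopes do not match across $T$, there is a side
of $T$ on which every component adjacent to $T$ has negative Euler
characteristic. Such a component $S$ has at most
$2-\chi(S)\le3|\chi(S)|$ boundary curves. Hence $F\cap T$ has at most $3b$
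curves.

\medskip\noindent{\em (2) The slopes.}
For each $T\in\sT$ we compute a finite set that contains the slope of
$F\cap T$ whenever this intersection is nonempty. We work from the leaves
of the tree toward the root. Let $P$ be the piece adjacent to $T$ on the
side away from the root. Finite sets have already been found for its other
boundary tori.

If $P$ is hyperbolic, take the slopes on $T$ of the surfaces in
Lemma~\ref{hyplist}.

Suppose $P$ is Seifert fibered, with regular fiber $f$. A vertical surface
has the slope of $f$. A horizontal surface $S$ meets every boundary torus
$T'$ of $P$. Orient $S$ to have positive intersection number $d$ with $f$,
and put
$$
s_{T'}=\frac1d\,[\partial S\cap T']\in H_1(T';\mathbb Q).
$$
The intersection number of $s_{T'}$ with $f$ is fixed by this
normalization, so $s_{T'}$ is determined by its slope. These classes
satisfy
\begin{equation}\label{slopes}
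\sum_{T'\subset\partial P}s_{T'}=0\quad\mbox{in }H_1(P;\mathbb Q).
\end{equation}
Any two candidates for $s_T$ differ by a multiple of $[f]$. This class is
nonzero in $H_1(P;\mathbb Q)$, because $d\ne0$. Thus (\ref{slopes})
determines $s_T$ from the slopes on the other tori. Solving it for each of
the finitely many choices of those slopes, and adding the fiber slope,
gives the required set.

\medskip
By (1) and (2), there are finitely many possibilities for the isotopy class
of the curve system $F\cap(\sT\cup\partial E)$, and we can list them. On
$\partial E$ the system is a single longitude. Fix a representative of each
class. After an isotopy, we may assume that $F$ meets
$\sT\cup\partial E$ in one of these representatives, say $\Gamma$.

\medskip\noindent{\em (3) The surfaces in each piece.}
We list the possibilities for $F\cap P$, with boundary exactly
$\Gamma\cap\partial P$, up to homeomorphisms of $P$ that fix $\partial P$
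pointwise.

A vertical surface is the preimage of a system of disjoint arcs in the
base. The arcs have prescribed endpoints and avoid the cone points. Up to
homeomorphisms of the base fixing its boundary and a neighborhood of each
cone point, there are finitely many such systems. They can be listed by
pairing the endpoints and specifying the complementary planar regions.
These homeomorphisms lift to homeomorphisms of $P$ fixing $\partial P$.

A horizontal surface is a union of fibers of a fibration of $P$ over the
circle. It is determined up to isotopy by its class in
$H_2(P,\partial P)$, and can be constructed from that class as the preimage
of a point under a map to the circle that restricts to a covering on each
Seifert fiber. Since $P\subset S^3$, the map
$H_2(P,\partial P)\to H_1(\partial P)$ is injective. So $\Gamma$ allows at
most one horizontal isotopy class. For a hyperbolic piece,
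Lemma~\ref{hyplist} supplies finitely many isotopy classes.

In these last two cases an isotopy may move the boundary. Two isotopic
surfaces with the same boundary differ, up to isotopy fixing $\partial P$,
by spinning in collars of the boundary tori. If a torus carries $m$ curves,
spinning past $m$ consecutive curves is a Dehn twist in its collar, which
fixes $\partial P$ pointwise. So $m$ amounts of spinning suffice at that
torus, and we again obtain a finite list.

\medskip\noindent{\em (4) Assembly.}
For every $\Gamma$, choose a listed surface in each piece in all possible
ways. Keep the unions that are Seifert surfaces. The homeomorphisms in (3)
fit together to give a homeomorphism of $E$, which carries $F$ to one of
these unions. \qed

\section{Certifying Heegaard Genus}\label{sec-heegaard}
A tunnel system certifies an upper bound on Heegaard genus. We certify the
matching lower bound by passing to a closed manifold. We use the following
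two results.

\begin{theorem}[Li \cite{Li11}]\label{closed}
There is an algorithm that computes the Heegaard genus of a closed
orientable irreducible 3-manifold containing no incompressible torus.
\end{theorem}

Let $Z$ and $X$ be compact orientable 3-manifolds, each with connected
boundary of genus $\gamma$. For a homeomorphism
$\phi:\partial Z\to\partial X$, write $M_\phi=Z\cup_\phi X$. Amalgamating
Heegaard splittings of $Z$ and $X$ gives
\begin{equation}\label{amalgam}
h(M_\phi)\le h(Z)+h(X)-\gamma .
\end{equation}

\begin{theorem}[Li \cite{Li10}]\label{generic}
Suppose that $Z$ and $X$ are irreducible, have incompressible boundary of
genus $\gamma\ge2$, and are not $I$-bundles. Then equality holds in
(\ref{amalgam}) for some $\phi$.
\end{theorem}

Li proves equality for all sufficiently complicated gluings. We need only
the existence of one, with no bound on its complexity.

\begin{lemma}\label{heegaard}
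There is an algorithm that computes $h(Y)$ for a region $Y$ containing no
incompressible torus.
\end{lemma}
\paragraph{Proof.}
Cut $Y$ along compressing disks for its boundary until none remain. By
Lemma~\ref{additive}, it suffices to compute $h(Z)$ for each resulting
region $Z$ that is not a ball.

The group $\pi_1(Z)$ injects into $\pi_1(Y)$, so $Z$ contains no
incompressible torus. Its boundary is incompressible, and therefore has
genus $\gamma\ge2$. It is not an $I$-bundle, since an orientable $I$-bundle
with connected incompressible boundary of positive genus contains a closed
nonorientable surface, and $S^3$ does not.

Construct a compact orientable hyperbolic 3-manifold $X$ with connected
totally geodesic boundary of genus $\gamma$. Explicit examples for every
$\gamma\ge2$ are given in \cite{PZ}. Such an $X$ is irreducible, has
incompressible boundary, and contains no essential annulus or
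incompressible torus.

Every $M_\phi$ is irreducible, being a union of irreducible manifolds along
an incompressible surface. Suppose it contained an incompressible torus.
Isotope the torus to meet $\partial X$ minimally. If the intersection were
nonempty, the torus would meet $X$ in incompressible annuli. These would be
boundary-parallel, and an outermost one could be pushed out of $X$. The
torus would therefore lie in $Z$ or in $X$, which is impossible. So
Theorem~\ref{closed} computes $h(M_\phi)$ for every $\phi$.

Now enumerate all triples consisting of a piecewise-linear gluing $\phi$, a
tunnel system for $Z$, and a tunnel system for $X$. This can be done by
running through subdivisions of the triangulations and using handlebody
recognition. For each triple, let $p$ and $q$ be the genera of the
splittings of $Z$ and $X$ given by the tunnel systems. Stop when
\begin{equation}\label{stop}
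h(M_\phi)=p+q-\gamma ,
\end{equation}
and output $p$.

The search stops by Theorem~\ref{generic}. When it does, we have
$p\ge h(Z)$ and $q\ge h(X)$, while (\ref{amalgam}) and (\ref{stop}) give
$p+q\le h(Z)+h(X)$. Hence $p=h(Z)$. \qed

\begin{lemma}\label{notori}
Let $K$ be a nontrivial knot that is not a satellite of winding number
zero. If $F$ is an incompressible Seifert surface for $K$, then $Y_F$
contains no incompressible torus.
\end{lemma}
\paragraph{Proof.}
Suppose $T\subset Y_F$ is such a torus. Since $F$ is incompressible,
$\pi_1(Y_F)$ injects into $\pi_1(E)$, and so $T$ is incompressible in $E$.
Intersection number with $F$ is an isomorphism $H_1(E)\to\mathbb Z$. As $T$
misses $F$, the map $H_1(T)\to H_1(E)$ is zero, contrary to the hypothesis
on $K$. \qed

\section{Determining the Free Genus}\label{sec-algorithm}

\subsection*{Free Genus Algorithm}
\begin{enumerate}
\item Test whether the given diagram represents the unknot. If so, output
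$0$ and halt.
\item Use Seifert's construction to obtain a free Seifert surface, and let
$G$ be its genus.
\item Construct the list of Lemma~\ref{list} for $K$ and $G$. Discard its
compressible members.
\item For each remaining surface $F$, compute $h(Y_F)$.
\item Output the least value of $h(Y_F)-g(F)$.
\end{enumerate}

\paragraph{Proof of Theorem~\ref{oracle}.}
Use the oracle in step (4). Suppose $K$ is nontrivial. By
Lemma~\ref{tube}, every value compared in step (5) is at least $g_f(K)$. By
Theorem~\ref{formula}, some incompressible Seifert surface $F$ has
$e(F)=g_f(K)$. Equation (\ref{defe}) gives
$$
g(F)\le e(F)=g_f(K)\le G .
$$
By Lemma~\ref{list}, a homeomorphism of $E$ carries $F$ to a member of the
list. That member is incompressible, has the same genus as $F$, and has a
homeomorphic exterior. The output is therefore $g_f(K)$. \qed

\paragraph{Proof of Theorem~\ref{main}.}
By Lemma~\ref{notori}, no region met in step (4) contains an incompressible
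torus. The algorithm of Lemma~\ref{heegaard} can therefore replace the
oracle. \qed

\section{Conclusion}
By Theorem~\ref{oracle}, extending Lemma~\ref{heegaard} to regions with
incompressible tori would solve the {\sc free genus problem} for all knots.
We have also given no running time bound, because the search in
Lemma~\ref{heegaard} is justified only by an existence theorem. It is
natural to ask whether the {\sc free genus problem} is in {\bf NP}.

\end{document}
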